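# Dotsenko's conjecture on wonderful models: counterexamples, and a proof for supersolvable arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko conjectured that the cohomology ring of a De Concini–Procesi wonderful model is Koszul whenever it is quadratic. Coron, Ferroni and Li conjectured that it is Koszul whenever the building set is flag, and whenever it is complete. We disprove all three conjectures over every field, and show that Koszulness can first fail in arbitrarily high homological degree. In the other direction, we prove Dotsenko's conjecture for every building set of every supersolvable arrangement, and compute the rational loop space Betti numbers of all these models, Koszul or not. In particular, the conjecture holds in types $A$ and $B$ and fails in type $D$. Both directions come from one resolution of the cohomology ring, built from Cohen–Macaulay Stanley–Reisner rings.

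## 1. Introduction

Let $M$ be a simple matroid of rank $r$ on a finite set $E$. Let $\mathcal G$ be a building set of flats containing $E$, and let $\Delta$ be its nested set complex, with vertex set $\mathcal G$. Fix any field $k$ and put
$$R=k[\Delta],\qquad h_a=\sum_{G\ni a}x_G\quad(a\in E),\qquad A=R/(h_a:a\in E),$$
with $\deg x_G=1$. The *Chow ring* $A$ is finite-dimensional. If $M$ comes from a complex hyperplane arrangement, then $A=H^*(Y;k)$ with degrees halved, where $Y$ is the projective wonderful model, of dimension $r-1$ [DP, FY].

Gaiffi and Serventi [GS] classified the Weyl-invariant building sets in types $A$, $B$, $D$ and computed the Betti numbers of a family of "regular" models. We study the next invariants of wonderful models, their rational homotopy groups. For a graded algebra $S$ put
$$P_S(s,t)=\sum_{i,j}\dim\operatorname{Tor}^S_i(k,k)_j\,s^it^j .$$
The variety $Y$ is simply connected and formal, so for $k=\mathbb Q$
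$$\sum_n\dim H_n(\Omega Y;\mathbb Q)\,z^n=P_A(z^{-1},z^2).$$
This series determines the ranks of the homotopy groups of $Y$. The algebra $A$ is *Koszul* if $\operatorname{Tor}_i^A(k,k)$ is concentrated in degree $i$ for every $i$. In that case $P_A=1/\operatorname{Hilb}_A(-st)$, so the Betti numbers of $Y$ determine these ranks.

### Previous results

Koszulness was known in the following cases.

- Dotsenko [Do] proved it for $\overline{\mathcal M}_{0,n}$, answering a question of Manin.
- Mastroeni and McCullough [MM] proved it for maximal building sets and for augmented Chow rings.
- Coron [Co] proved it for supersolvable matroids when $\mathcal G$ contains a maximal modular chain and is closed under nonempty intersections with its members. This includes their minimal building sets.

The expected general answers were these.

**Conjecture 1** (Dotsenko [Do, Conjecture 5.2]). The cohomology ring of a wonderful model is Koszul if and only if it is quadratic.

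**Conjectures 2 and 3** (Coron–Ferroni–Li [CFL]; see also [Xi, §1]). The ring $A$ is Koszul if $\mathcal G$ is flag. It is Koszul if $\mathcal G$ is complete.

Here $\mathcal G$ is *flag* if all minimal nonfaces of $\Delta$ have two elements. This makes the Chow ring quadratic, even over $\mathbb Z$. It is *complete* if, for some total order on $E$, the closure of every nonempty initial segment of every $G\in\mathcal G$ lies in $\mathcal G$.

### New results

**Theorem A.** *Conjectures 1, 2 and 3 are false.*

1. *For every $m\ge2$ there is an arrangement of $m+6$ rational hyperplanes in $\mathbb P^{m+4}$ with a flag and complete building set such that, over every field, $\operatorname{Tor}^A_i(k,k)$ is concentrated in degree $i$ for $i\le m$, but*
$$\operatorname{Tor}^A_{m+1}(k,k)_{m+2}\neq0 .$$
2. *For $n\ge9$, the root arrangement $D_n$ has a flag and complete building set with $\operatorname{Tor}_3^A(k,k)_4\ne0$ over every field.*

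Thus no fixed number of linear steps implies Koszulness for wonderful models. Roos [Ro] found this phenomenon for general commutative algebras.

Given an order on $E$, we define in §3 a subcomplex $\Delta_b\subseteq\Delta$ for each set $b$ containing no broken circuit. Write $\operatorname{nbc}(M)$ for the collection of these sets.

**Theorem B.** *Let $M$ be supersolvable, with $E$ ordered as in §5, and let $\mathcal G$ be any building set.*

1. *The natural map $\operatorname{Ext}_A(k,k)\to\operatorname{Ext}_R(k,k)$ is injective.*
2. *One has*
$$\frac1{P_A(s,t)}=\sum_{b\in\operatorname{nbc}(M)}\frac{(st)^{|b|}}{P_{k[\Delta_b]}(s,t)} .$$
3. *For $j\ge3$, the number of minimal relations of $A$ of degree $j$ equals the number of minimal nonfaces of $\Delta$ of size $j$.*
4. *$A$ is Koszul $\iff$ $A$ is quadratic $\iff$ $\mathcal G$ is flag.*

*The same statements hold for the maximal building set of any matroid, with any order.*

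The series $P_{k[\Delta_b]}$ are rational and are given by a finite combinatorial formula [Ba, Be]. So part 2 computes the ranks of the homotopy groups of every wonderful model of a supersolvable arrangement, including every model of type $A$ or $B$.

For the invariant models of type $A$ classified in [GS], flats are set partitions and the criterion becomes explicit.

**Corollary C.** *An $S_n$-invariant building set $\mathcal G$ of $A_{n-1}$ has a Koszul Chow ring if and only if the following holds: whenever a member of $\mathcal G$ has at least two non-singleton blocks, breaking a smallest such block into singletons gives a member of $\mathcal G$. In particular, the regular model of degree $s$, where $1\le s\le n-2$, has Koszul cohomology exactly when $s\in\{1,2,n-2\}$.*

Our main tool is Theorem 3.3. Its construction was suggested by tropical cohomology, and its exactness is an algebraic counterpart of the comparison between tropical cohomology and Chow rings due to Amini and Piquerez [AP]. We give an independent proof. Theorem B(1) is analogous to Mostovoy's embedding of the pure cactus group in a right-angled Coxeter group [Mo].

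## 2. Preliminaries

### Nested sets

A *building set* is a collection $\mathcal G$ of nonempty flats with the following property. For each nonempty flat $F$, the maximal members $G_1,\dots,G_q$ of $\mathcal G$ contained in $F$ satisfy $M|F=\bigoplus M|G_i$. They are the *factors* of $F$. The *maximal* building set consists of all nonempty flats.

A subset of $\mathcal G$ is *nested* if no join of two or more of its pairwise incomparable members lies in $\mathcal G$. We use two standard facts.

**(N1)** A nested antichain is the set of factors of its join [FK, Proposition 2.8]. In particular, any union of members of a nested set is a flat.

**(N2)** The cones spanned by the indicator vectors of the members of the nested sets form a simplicial fan. Its support is
$$\mathcal B=\{w\in\mathbb R_{\ge0}^E:\ \{a:w_a\ge c\}\text{ is a flat for every }c\},$$
which is independent of $\mathcal G$ [FY, FM].

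For $\sigma\in\Delta$ and $G\in\sigma\cup\{E\}$, let $G^-$ be the union of the members of $\sigma$ properly contained in $G$. Define a loopless matroid on $E$ by
$$M_\sigma=\bigoplus_{G\in\sigma\cup\{E\}}(M|G)/G^- . \tag{2.1}$$
By (N1), its bases are the bases $B$ of $M$ with $|B\cap G|=\operatorname{rk}G$ for all $G\in\sigma$. This has three consequences.

- If $\sigma\subseteq\tau$, every dependent set of $M_\sigma$ is dependent in $M_\tau$.
- If $G\in\sigma$, every circuit of $M_\sigma$ is contained in $G$ or disjoint from it.
- If $w$ lies in the relative interior of the cone of $\sigma$, then $M_\sigma$ is the matroid $M_w$ of bases of maximal $w$-weight.

### Broken circuits

Fix a total order on $E$. Order its subsets first by cardinality and then lexicographically. Let $\Lambda$ be the exterior algebra over $k$ on generators $e_a$, $a\in E$, with monomial basis $e_b$, $b\subseteq E$. For $G\subseteq E$, let $\partial_G$ be the graded derivation sending $e_a$ to $1$ if $a\in G$ and to $0$ otherwise.

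For a loopless matroid $N$ on $E$, the Orlik–Solomon ideal $I(N)$ is generated by the elements $\partial_Ee_Z$ for circuits $Z$, or equivalently for dependent sets $Z$. A *broken circuit* is a circuit minus its least element. We use the following standard facts [Bj2].

**(O1)** The $e_b$ with $b\in\operatorname{nbc}(N)$ form a basis of $\Lambda/I(N)$. Every other monomial is congruent to a combination of earlier monomials of the same degree.

**(O2)** A set $\{c_1>\dots>c_q\}$ lies in $\operatorname{nbc}(N)$ if and only if $c_i=\min\operatorname{cl}_N\{c_1,\dots,c_i\}$ for every $i$.

### Homological facts

"Degree" means internal degree unless stated otherwise. Let $\mathfrak m$ be the homogeneous maximal ideal of $R$. For a graded module $N$, put $P^R_N=\sum\dim\operatorname{Tor}^R_i(N,k)_j\,s^it^j$. For complexes, Tor means hyper-Tor.

**(H1)** The Stanley–Reisner ring of a flag complex is Koszul [Fr].

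**(H2)** If a surjection of graded algebras $R\to S$ has an algebra section, then $\operatorname{Tor}^R(S,k)\to\operatorname{Tor}^R(k,k)$ is injective and $P_R=P_S\,P^R_S$ [Le]. This applies to $S=k[\Delta']$ when $\Delta'$ is an *induced* subcomplex, that is, when it contains every face of $\Delta$ whose vertices it contains.

**(H3)** (Acyclicity lemma [PS].) Let $0\to K_r\to\dots\to K_0$ be a complex of finitely generated graded $R$-modules. If $\operatorname{depth}K_p\ge p$ and $H_p(K)$ has finite length for all $p>0$, then $H_p(K)=0$ for all $p>0$.

**(H4)** There is a change-of-rings spectral sequence
$$E^2_{i,n}=\operatorname{Tor}^A_i(k,k)\otimes\operatorname{Tor}^R_n(A,k)\ \Longrightarrow\ \operatorname{Tor}^R_{i+n}(k,k).$$
Its differentials $E_{i,n}\to E_{i-\rho,n+\rho-1}$, $\rho\ge2$, preserve degree. Its edge map is the natural map $\operatorname{Tor}^R(k,k)\to\operatorname{Tor}^A(k,k)$.

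## 3. A resolution of the Chow ring

In this section $M$, $\mathcal G$ and the order on $E$ are arbitrary. Put $I_\sigma=I(M_\sigma)$, so that $I_\sigma\subseteq I_\tau$ whenever $\sigma\subseteq\tau$. For $b\in\operatorname{nbc}(M)$ define
$$\Delta_b=\{\sigma\in\Delta: b\in\operatorname{nbc}(M_\sigma)\},\qquad L_b=\{F\text{ a flat}: b\setminus F\in\operatorname{nbc}(M/F)\}.$$
By (O1), $\Delta_b$ is a subcomplex of $\Delta$. Note that $\Delta_\varnothing=\Delta$ and that $\varnothing,E\in L_b$. By (2.1) and (O2),
$$\sigma\in\Delta_b\iff b\cap(G\setminus G^-)\in\operatorname{nbc}(M/G^-)\ \text{ for all }G\in\sigma\cup\{E\}. \tag{3.1}$$

**Lemma 3.1.** *The vertex set of $\Delta_b$ is $\mathcal G\cap L_b$. If $L_b$ contains every flat whose factors all lie in $L_b$, then $\Delta_b$ is induced. This always holds for the maximal building set.*

*Proof.* The first claim is (3.1) for a one-element set $\sigma$. Now let $\sigma\subseteq L_b$ be nested. By (N1), the factors of each $G^-$ belong to $\sigma$, so $G^-\in L_b$. Subsets of nbc sets are nbc, so (3.1) holds. For the maximal building set, each nonempty flat is its own only factor. ∎

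**Lemma 3.2.** *The ring $k[\Delta_b]$ is Cohen–Macaulay of dimension $r$.*

*Proof.* By (N2), $\Delta_b$ triangulates the space
$$\Big\{w\in\mathcal B:\ \sum_a w_a=1,\ b\in\operatorname{nbc}(M_w)\Big\},$$
which does not depend on $\mathcal G$. Being Cohen–Macaulay is a topological property [Mu], so we may assume that $\mathcal G$ is maximal. By Lemma 3.1, $\Delta_b$ is then the order complex of $L_b\setminus\{\varnothing\}$.

Label each cover $H\lessdot H'$ of flats by $\min(H'\setminus H)$. Let $F\subsetneq F'$ belong to $L_b$, and write
$$b\cap(F'\setminus F)=\{c_1>\dots>c_q\}.$$
In a matroid of rank one, the only nonempty nbc set consists of the least element. Hence, by (3.1), a saturated chain of flats from $F$ to $F'$ lies in $L_b$ if and only if every $c_i$ occurs among its labels.

Define a second order $\prec$ on $E$: first the elements of $b$ in decreasing order, then the others in increasing order. Starting from $H_0=F$, put $H_i=H_{i-1}\vee a_i$, where $a_i$ is the $\prec$-least element of $F'\setminus H_{i-1}$, until $F'$ is reached.

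For $i\le q$, (O2) applied to $M/F$ shows that $a_i=c_i=\min(H_i\setminus F)$. For $i>q$ we have $a_i=\min(F'\setminus H_{i-1})$. In both cases the $i$-th label is $a_i$. So this chain lies in $L_b$ and has $\prec$-increasing labels. In particular, covers in $L_b$ are covers of flats, and $L_b$ is graded of rank $r$.

Consider another saturated chain from $F$ to $F'$ in $L_b$, first differing from this one at step $i$. Its $i$-th label lies in $F'\setminus H_{i-1}$ and is not $a_i$, so it is $\succ a_i$. Moreover $a_i$ occurs as a later label, because either $a_i=c_i$ or $a_i=\min(F'\setminus H_{i-1})$. This chain is therefore lexicographically later and not increasing.

Thus the labels, ordered by $\prec$, form an EL-labeling of $L_b$. Its order complex is shellable, hence Cohen–Macaulay [Bj1], and it is the cone over $\Delta_b$. ∎

Let $C=R\otimes\Lambda$ be the Koszul complex on the $h_a$. Each $e_a$ has homological and internal degree one, and
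$$de_a=h_a,\qquad d=\sum_{G\in\mathcal G}x_G\,\partial_G .$$
Define
$$J=\bigoplus_u\ u\otimes I_{\operatorname{supp}u},$$
where $u$ runs over the nonzero monomials of $R$. Since $I_\sigma$ grows with $\sigma$, this is an ideal of $C$.

It is also stable under $d$. Indeed, let $G\in\tau$ and let $Z$ be a circuit of $M_\tau$. Then $Z$ is contained in $G$ or disjoint from it, so $\partial_G\partial_Ee_Z=0$. Hence $\partial_GI_\tau\subseteq I_\tau$. Apply this with $\tau=\operatorname{supp}(x_Gu)$ whenever $x_Gu\ne0$.

So $K=C/J$ is a differential graded $R$-algebra.

**Theorem 3.3.**

1. *$K$ has a filtration by subcomplexes $K^{\le b}$, indexed by $b\in\operatorname{nbc}(M)$, whose successive quotients are the modules $k[\Delta_b](-|b|)$, placed in homological degree $|b|$.*
2. *$H_0(K)=A$, and $H_p(K)=0$ for $p>0$.*

*Proof.* Let $K^{\le b}$ be the $R$-span of the $e_{b'}$ with $b'\le b$. It is a subcomplex because $d$ lowers cardinality. By (O1), it has a $k$-basis consisting of the $ue_{b'}$ with $b'\le b$ in $\operatorname{nbc}(M)$ and $\operatorname{supp}u\in\Delta_{b'}$. This proves part 1.

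Since $K_0=R$, we have $H_0(K)=A$. Each $H_p(K)$ is a finitely generated module over $H_0(K)$, so it has finite length. We have $K_p=0$ for $p>r$. By part 1 and Lemma 3.2, $\operatorname{depth}K_p\ge r$ for all $p$. Now apply (H3). ∎

## 4. The counterexamples

**Proposition 4.1.** *Let $\mathcal G$ be flag, let $\{\ell_1,\ell_2,\ell_3\}$ be a nested set of three flats of rank two, and let $p\ge1$. Assume:*

*(a) $\Delta_b$ is induced for every $b\in\operatorname{nbc}(M)$ with $|b|<p$.*

*(b) There is a linear functional $\psi$ on $\Lambda^p$ which is nonzero on $I_{\{\ell_1,\ell_2,\ell_3\}}\cap\Lambda^p$, but vanishes on $I_{\{G,G'\}}\cap\Lambda^p$ for all nonempty flats $G\subseteq\ell_i$ and $G'\subseteq\ell_j$ with $i\ne j$.*

*Then $\operatorname{Tor}^A_i(k,k)$ is concentrated in degree $i$ for $i\le p+1$, and $\operatorname{Tor}^A_{p+2}(k,k)_{p+3}\ne0$.*

*Proof.* **Step 1: low homological degrees.** Let $q<p$. By (a), (H1), (H2) and Theorem 3.3(1), $\operatorname{Tor}_i^R(K_q,k)$ is concentrated in degree $q+i$. Also $K_p$ is generated in degree $p$. Since $K$ resolves $A$, it follows that
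$$\operatorname{Tor}_n^R(A,k)\text{ is concentrated in degree }n\text{ for }n\le p. \tag{4.1}$$
The exact sequence $0\to J_q\to C_q\to K_q\to0$ also gives
$$\operatorname{Tor}_i^R(J_q,k)_j=0\quad\text{for }q<p\text{ and }j>q+i+1. \tag{4.2}$$

**Step 2: a nonzero class.** Let $\mathcal S_i\subseteq\mathcal G$ consist of $\ell_i$ and the rank one flats it contains. Put $\varepsilon_i(\ell_i)=-1$, and put $\varepsilon_i=1$ on the other members of $\mathcal S_i$.

Every triple $(G_1,G_2,G_3)\in\mathcal S_1\times\mathcal S_2\times\mathcal S_3$ is nested, because the $\ell_i$ are the factors of their join. Define a functional $\varepsilon$ on the degree three part of $R$ by
$$\varepsilon(x_{G_1}x_{G_2}x_{G_3})=\varepsilon_1(G_1)\,\varepsilon_2(G_2)\,\varepsilon_3(G_3)$$
on these triples, and by $\varepsilon=0$ on all other monomials. For every $a\in E$ and every $i$,
$$\sum_{G\in\mathcal S_i,\ G\ni a}\varepsilon_i(G)=0 .$$
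Hence $\varepsilon(uh_a)=0$ for every quadratic monomial $u$. So the functional $\varphi=\varepsilon\otimes\psi$ on $(C_p)_{p+3}$ vanishes on boundaries.

The degree $p+3$ part of $\mathfrak mJ_p$ is spanned by elements $x_Hu\otimes\omega$, where $u$ is a quadratic monomial and $\omega\in I_{\operatorname{supp}u}\cap\Lambda^p$. If $\varepsilon(x_Hu)\ne0$, then $\operatorname{supp}u$ is a pair as in (b), and $\psi(\omega)=0$. Thus $\varphi$ vanishes on $\mathfrak mJ_p$.

By (b), $\varphi$ is nonzero on some element $x_{\ell_1}x_{\ell_2}x_{\ell_3}\otimes\omega$ of $J_p$. Therefore
$$\big(J_p/(\mathfrak mJ_p+dJ_{p+1})\big)_{p+3}\ne0. \tag{4.3}$$

**Step 3: the class survives.** Consider the spectral sequence
$$E^1_{q,i}=\operatorname{Tor}_i^R(J_q,k)\Longrightarrow\operatorname{Tor}^R_{q+i}(J,k)$$
in degree $p+3$. The differentials leaving $E_{p,0}$ have targets with $q+i=p-1$, which vanish by (4.2). The only differential entering $E_{p,0}$ is $d^1$. Hence $E^\infty_{p,0}$ is the nonzero space (4.3).

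Now $\operatorname{Tor}^R_n(C,k)=\Lambda^n$ lies in degree $n$. The long exact sequence of $0\to J\to C\to K\to0$ therefore gives
$$\operatorname{Tor}^R_{p+1}(A,k)_{p+3}\cong\operatorname{Tor}^R_p(J,k)_{p+3}\ne0. \tag{4.4}$$

**Step 4: change of rings.** We use (H4) and the Koszulness of $R$.

Let $i\le p+1$. By (4.1) and induction on $i$, all differentials leaving $E_{i,0}$ have targets concentrated in degree $i-1$. A nonzero class of degree greater than $i$ in $\operatorname{Tor}^A_i(k,k)$ would thus survive to $\operatorname{Tor}^R_i(k,k)$, which is impossible. This proves the first assertion.

Likewise, the subspace (4.4) of $E^2_{0,p+1}$ cannot survive. It is hit by a differential from $E_{\rho,p+2-\rho}$ for some $2\le\rho\le p+2$. For $\rho\le p+1$ this source is concentrated in degree $p+2$, by (4.1) and the first assertion. So $\rho=p+2$, and $\operatorname{Tor}^A_{p+2}(k,k)_{p+3}\ne0$. ∎

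**Lemma 4.2.** *Let $F\ne E$ be a flat with $M|F=M|\ell_1\oplus M|\ell_2\oplus M|\ell_3$, where each $\ell_i$ has rank two. Then*
$$\mathcal G_F=\{\text{flats not contained in }F\}\ \cup\ \{\text{nonempty flats contained in some }\ell_i\}$$
*is a flag and complete building set, and $\{\ell_1,\ell_2,\ell_3\}$ is nested.*

*Proof.* A nonempty flat $H\notin\mathcal G_F$ lies in $F$ and is the direct sum of the nonempty sets $H\cap\ell_i$. These are the maximal members of $\mathcal G_F$ inside $H$, so $\mathcal G_F$ is a building set.

Two incomparable members form a nested pair exactly when they lie in different $\ell_i$. So a pairwise nested antichain with at least two members has its join inside $F$ but inside no $\ell_i$. This join is not in $\mathcal G_F$. Hence $\mathcal G_F$ is flag and $\{\ell_1,\ell_2,\ell_3\}$ is nested.

For completeness, order $E$ with $E\setminus F$ first. If $G\not\subseteq F$, then no nonempty initial segment of $G$ lies in $F$. If $G\subseteq\ell_i$, then all its nonempty subflats belong to $\mathcal G_F$. ∎

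**Proof of Theorem A(1).** Let
$$Z=\{c_1,\dots,c_m,a_1,a_2,a_3\},\qquad E=Z\sqcup\{a_1',a_2',a_3'\}.$$
Take the $m+6$ coordinate hyperplanes in the space
$$\Big\{z\in\mathbb C^E:\ \sum_{e\in Z}z_e=0\Big\}\cong\mathbb C^{m+5}.$$
Their matroid $M$ has $Z$ as its only circuit. Put $\ell_i=\{a_i,a_i'\}$ and $F=\ell_1\cup\ell_2\cup\ell_3$. Since $m\ge2$, $F$ is an independent flat. We apply Proposition 4.1 to $\mathcal G_F$ with $p=m-1$.

A flat $H$ with more than one factor lies in $F$. The only circuit of $M/H$ is then $Z\setminus H$, which has at least $m$ elements. So $H\in L_b$ whenever $|b|<m-1$, and Lemma 3.1 gives (a).

The matroid $M_{\{\ell_1,\ell_2,\ell_3\}}$ has the circuit $\{c_1,\dots,c_m\}$, so its Orlik–Solomon ideal is nonzero in degree $m-1$. For $G,G'$ as in (b), the only circuit of $M_{\{G,G'\}}$ is $Z\setminus(G\cup G')$. It has at least $m+1$ elements, so $I_{\{G,G'\}}$ is zero in degree $m-1$. This gives (b). ∎

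**Proof of Theorem A(2).** The elements of $E$ are the forms $z_i\pm z_j$ with $i<j$. Put
$$\ell_1=\{z_1-z_2,\ z_6-z_7\},\qquad \ell_2=\{z_1+z_2,\ z_8-z_9\},$$
$$\ell_3=\{z_3-z_4,\ z_3-z_5,\ z_4-z_5\}.$$
Their union $F$ is a flat satisfying the hypothesis of Lemma 4.2. We apply Proposition 4.1 to $\mathcal G_F$ with $p=1$, for which (a) is automatic.

Let $T=\{z_3+z_4,\ z_3+z_5,\ z_4+z_5\}$. Put $\psi(e_a)=1$ for $a\in T$ and $\psi(e_a)=0$ otherwise. The degree one part of an Orlik–Solomon ideal is spanned by the differences $e_a-e_{a'}$ of parallel elements. So $\psi$ vanishes on it exactly when $T$ is a union of parallel classes.

In $M/(\ell_1\cup\ell_2)$, each element of $T$ is alone in its class. In $M/(\ell_1\cup\ell_3)$ and in $M/(\ell_2\cup\ell_3)$, the set $T$ is one class. Contracting a smaller flat can only split these classes, so $\psi$ has the required vanishing.

In $M/F$, however, $z_3+z_4\equiv-2(z_1-z_3)$, and $z_1-z_3\notin T$. This proves (b). ∎

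## 5. Supersolvable matroids

Let $\varnothing=X_0\subset\dots\subset X_r=E$ be a maximal chain of modular flats. The *level* of $e\in E$ is the least $i$ with $e\in X_i$. Order $E$ so that levels weakly increase. Modularity gives:

**(S)** The line spanned by two distinct elements of the same level contains an element of lower level.

Elements of distinct levels are independent. By (S) and induction on the level, a flat is spanned by any choice of one of its elements from each level it meets. Hence a flat $H$ meets exactly $\operatorname{rk}H$ levels.

For a flat $F$, call $e\notin F$ *$F$-minimal* if it is the least element of $(F\vee e)\setminus F$, which is its parallel class in $M/F$.

**Lemma 5.1.** *Let $F$ be a flat.*

1. *An $F$-minimal element has a level that $F$ does not meet.*
2. *For $b\in\operatorname{nbc}(M)$, we have $F\in L_b$ if and only if every element of $b\setminus F$ is $F$-minimal.*
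3. *If $F$ is the union of flats $G_1,\dots,G_q$, and $e\notin F$ is $G_i$-minimal for every $i$, then $e$ is $F$-minimal.*

*Proof.* (1) Suppose $e\notin F$ and $e'\in F$ have the same level. By (S), their line contains an element $f$ of lower level. We have $f\notin F$, since otherwise the whole line would lie in $F$. So $f<e$ lies in $(F\vee e)\setminus F$, and $e$ is not $F$-minimal.

(2) Necessity follows from (O2) applied to singletons. Conversely, suppose that all elements of $b\setminus F=\{c_1>\dots>c_q\}$ are $F$-minimal. Their levels are distinct by (S), because $b$ contains no broken circuit. By (1), these levels do not occur in $F$. Counting ranks, the flat $H=F\vee c_1\vee\dots\vee c_j$ meets exactly the levels of $F$ and those of $c_1,\dots,c_j$.

Let $e=\min(H\setminus F)$. It is $F$-minimal and $e\le c_j$, so by (1) it has the level of $c_j$. If $e\ne c_j$, their line contains an element $f$ of lower level, and $f\in F$ by the choice of $e$. Then $e\in F\vee c_j$, contradicting the $F$-minimality of $c_j$. So $e=c_j$ for every $j$, and (O2) applies.

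(3) By (1) applied to each $G_i$, the level of $e$ does not occur in $F$. By (1) applied to $F$, the same holds for $e'=\min((F\vee e)\setminus F)$. The flat $F\vee e$ meets only one more level than $F$, so $e$ and $e'$ have the same level.

If $e'\ne e$, their line contains an element $f$ of lower level. By the choice of $e'$, this element lies in $F$, hence in some $G_i$. Then $e'<e$ lies in $(G_i\vee e)\setminus G_i$, a contradiction. ∎

A flat is the union of its factors. So Lemma 5.1(2), Lemma 5.1(3) and Lemma 3.1 show that **every $\Delta_b$ is induced, for every building set of $M$.** By Lemma 3.1, the same is true for the maximal building set of any matroid. This is the only hypothesis used in the following proof.

**Proof of Theorem B.** Write $R_b=k[\Delta_b]$. Let $\bar K=K/\mathfrak mK=\Lambda/I(M)$, which has zero differential.

**Step 1: Tor over $R$.** Filter $\bar K$ by the images $\bar K^{\le b}$ of the $K^{\le b}$. Omitting shifts, we have a commutative diagram of complexes with exact rows
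$$\begin{array}{ccccccccc}
0&\to&K^{<b}&\to&K^{\le b}&\to&R_b&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\bar K^{<b}&\to&\bar K^{\le b}&\to&k&\to&0.
\end{array}$$
The lower row splits. Apply $\operatorname{Tor}^R(-,k)$, and suppose inductively that the left vertical map becomes injective. Then $\operatorname{Tor}^R(K^{<b},k)\to\operatorname{Tor}^R(K^{\le b},k)$ is injective, so the upper row gives short exact sequences. The right vertical map becomes injective by (H2), and therefore so does the middle one.

By induction and Theorem 3.3,
$$\operatorname{Tor}^R(K,k)\to\operatorname{Tor}^R(\bar K,k)\ \text{ is injective}, \tag{5.1}$$
and
$$P^R_A=\sum_b(st)^{|b|}P^R_{R_b}. \tag{5.2}$$

**Step 2: passage to $A$.** The quasi-isomorphism $K\to A$ identifies the derived category of internally graded DG $K$-modules with the derived category $D(A)$ of graded $A$-modules.

The module $H_p(\bar K)$ is a sum of copies of $k(-p)$. For $q>p$,
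$$\operatorname{Hom}_{D(A)}\big(k(-p)[p],\ k(-q)[q+1]\big)=0,$$
because term $q-p+1$ of the minimal resolution of $k(-p)$ is generated in degrees at least $q+1$. Hence the truncation triangles of $\bar K$ split one after another. So in $D(A)$, $\bar K$ is a direct sum of shifted copies of $k$.

Let $Q$ be the minimal free resolution of $k$ over $R$. The map of DG $K$-modules
$$K\otimes_RQ\longrightarrow\bar K\otimes_RQ$$
is injective on homology by (5.1). Its source is quasi-isomorphic to $A\otimes_RQ$. Its target is a direct sum of shifted copies of $\bar K$. In $D(A)$ the target is therefore a bigraded vector space with trivial action and zero differential.

Compose this map with a projection onto its image in homology. We obtain an isomorphism in $D(A)$ between $A\otimes_RQ$ and its homology $\operatorname{Tor}^R(A,k)$. Applying $k\otimes_A^{\mathbf L}-$ gives
$$P_R=P_A\,P^R_A. \tag{5.3}$$

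**Step 3: conclusions.** By (5.3), the spectral sequence (H4) degenerates, so its edge map is onto. Dualizing gives part 1.

By (H2), $P^R_{R_b}=P_R/P_{R_b}$. Substituting this and (5.3) into (5.2) gives part 2.

We have $R_\varnothing=R$, and each kernel $\ker(R\to R_b)$ is generated by variables. So (5.2) shows that $P^R_A$ is a polynomial in $st$ modulo $s^3$. Comparing coefficients of $s^2t^j$ in (5.3) gives
$$\dim\operatorname{Tor}^A_2(k,k)_j=\dim\operatorname{Tor}^R_2(k,k)_j\qquad(j\ge3).$$
These dimensions count the minimal relations of degree $j$, which proves part 3.

Finally, Koszul algebras are quadratic. If $A$ is quadratic, then $\mathcal G$ is flag by part 3. If $\mathcal G$ is flag, then $R$ is Koszul by (H1), and so is $A$ by part 1. ∎

## 6. The braid arrangement

For $A_{n-1}$, the ground set consists of the edges $ij$, $i<j$, of the complete graph, and flats are set partitions of $\{1,\dots,n\}$. Order the edges first by $j$ and then by $i$.

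The nbc sets are the forests in which every vertex has at most one smaller neighbor. The least edge between two blocks joins their minima. By Lemma 5.1(2), $\Delta_b$ is therefore the subcomplex induced on those $\pi\in\mathcal G$ for which every edge of $b$ either lies within a block of $\pi$ or joins the minima of two blocks. This makes the formula in Theorem B(2) explicit for every model of type $A$.

**Proof of Corollary C.** By Theorem B it suffices to characterize flagness. We use two properties of building sets. Every partition with exactly one non-singleton block lies in $\mathcal G$. If two members of $\mathcal G$ share an edge, their join lies in $\mathcal G$, since both lie in the same factor of that join.

Write $\pi=B_1|\cdots|B_q\in\mathcal G$, listing only the non-singleton blocks, in weakly decreasing order of size. Put $\pi_j=B_1|\cdots|B_j$. The condition in the corollary says that all such $\pi_j$ lie in $\mathcal G$.

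Suppose $\mathcal G$ is flag. We have $\pi_1\in\mathcal G$. Assume $\pi_j\in\mathcal G$ with $j<q$. The antichain $\{\pi_j,B_{j+1},\dots,B_q\}$ has join $\pi$, so two of its members have their join in $\mathcal G$.

- If this join is $\pi_j|B_i$, apply a permutation that fixes $\pi_j$ and moves $B_i$ into $B_{j+1}$.
- If it is $B_i|B_l$, apply a permutation that moves these blocks into $B_1$ and $B_{j+1}$.

In either case we obtain a member of $\mathcal G$ below $\pi_{j+1}$ that shares edges with both $\pi_j$ and $B_{j+1}$. Hence $\pi_{j+1}\in\mathcal G$.

Conversely, assume the condition. Suppose a pairwise nested antichain with at least two members has join $\pi\in\mathcal G$. By (N1), the non-singleton blocks of its members are pairwise disjoint, so they are the blocks $B_i$ of $\pi$. Let $G$ be the member having $B_1$ as a block. Let $B_j$ be the first block belonging to another member $G'$. Then $\pi_j\in\mathcal G$ lies below $G\vee G'$ and shares edges with both $G$ and $G'$. So $G\vee G'\in\mathcal G$, a contradiction. Thus $\mathcal G$ is flag.

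The regular building set of degree $s$ in [GS] consists of the partitions with one non-singleton block and the partitions with at most $s$ blocks in total. The condition holds for $s\le2$. It also holds for $s=n-2$, where the building set is maximal. For $3\le s\le n-3$, it fails for a partition of shape $(n-s-1,2,2,1^{s-3})$. ∎

We do not characterize Koszulness for arbitrary pairs $(M,\mathcal G)$. In particular, the building sets in Theorem A(2) are not Weyl-invariant, and our results do not decide the case of the minimal model of type $D_n$.

## References

- [AP] O. Amini, M. Piquerez, *Tropical Feichtner–Yuzvinsky and positivity criterion for fans*, preprint, 2024.
- [Ba] J. Backelin, *Les anneaux locaux à relations monomiales ont des séries de Poincaré–Betti rationnelles*, C. R. Acad. Sci. Paris 295 (1982).
- [Be] A. Berglund, *Poincaré series of monomial rings*, J. Algebra 295 (2006).
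- [Bj1] A. Björner, *Shellable and Cohen–Macaulay partially ordered sets*, Trans. Amer. Math. Soc. 260 (1980).
- [Bj2] A. Björner, *The homology and shellability of matroids and geometric lattices*, in Matroid Applications, Cambridge Univ. Press, 1992.
- [Co] B. Coron, *Supersolvability of built lattices and Koszulness of generalized Chow rings*, arXiv:2302.13072.
- [CFL] B. Coron, L. Ferroni, S. Li, *Matroid analogues of Gal's conjecture*, arXiv:2604.04550.
- [DP] C. De Concini, C. Procesi, *Wonderful models of subspace arrangements*, Selecta Math. 1 (1995).
- [Do] V. Dotsenko, *Homotopy invariants for $\overline{\mathcal M}_{0,n}$ via Koszul duality*, Invent. Math. 228 (2022); arXiv:1902.06318.
- [FK] E. M. Feichtner, D. Kozlov, *Incidence combinatorics of resolutions*, Selecta Math. 10 (2004).
- [FM] E. M. Feichtner, I. Müller, *On the topology of nested set complexes*, Proc. Amer. Math. Soc. 133 (2005).
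- [FY] E. M. Feichtner, S. Yuzvinsky, *Chow rings of toric varieties defined by atomic lattices*, Invent. Math. 155 (2004).
- [Fr] R. Fröberg, *Determination of a class of Poincaré series*, Math. Scand. 37 (1975).
- [GS] G. Gaiffi, M. Serventi, *Families of building sets and regular wonderful models*, arXiv:1210.7688.
- [Le] G. Levin, *Large homomorphisms of local rings*, Math. Scand. 46 (1980).
- [MM] M. Mastroeni, J. McCullough, *Chow rings of matroids are Koszul*, arXiv:2111.00393.
- [Mo] J. Mostovoy, *The pure cactus group is residually nilpotent*, Arch. Math. 113 (2019).
- [Mu] J. Munkres, *Topological results in combinatorics*, Michigan Math. J. 31 (1984).
- [PS] C. Peskine, L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973).
- [Ro] J.-E. Roos, *Commutative non-Koszul algebras having a linear resolution of arbitrarily high order*, C. R. Acad. Sci. Paris 316 (1993).
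- [Xi] E. Xiong, *Matroid Chow polynomials and constructible building sets*, arXiv:2612.08112.
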